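\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\def\bfN{{\bf N}}
\def\bfQ{{\bf Q}}
\def\bfZ{{\bf Z}}
\def\bfR{{\bf R}}
\def\bfA{{\bf A}}
\def\calO{{\mathcal O}}
\def\oM{{\overline{M}}}
\def\gp{{\rm gp}}
\def\sat{{\rm sat}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\col}{col}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\begin{document}

\title{Polystability over valuation rings without base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adiprasito, Liu, Pak and Temkin proved that the monoidal structure of a vertical log variety over a valuation ring $\calO$ can be made polystable by a log modification, provided that the value group is a divisible subgroup of $\bfR$. We find the exact range of this theorem. All log varieties which are saturated over $\calO$ and have no monodromy possess monoidally polystable log blow ups if and only if every prime ideal of $\calO$ is idempotent. In height one this just means that the valuation is not discrete. Arbitrary monodromy can be allowed if and only if the value group is divisible. We also prove a version for sufficiently ramified extensions of an arbitrary $\calO$. The proofs rest on a subdivision theorem for maps of cone complexes, which also shows that the roots needed to pass from weakly semistable to semistable morphisms can be taken of any large orders.
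\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\calO$ be a valuation ring with value group $\Gamma$, and let $X$ be a log smooth $\calO$-scheme with reduced fibers. Can $X$ be made polystable by a log modification? If $\calO$ is discrete, then in general one has to pass to a ramified extension first, as in the proof of semistable reduction in \cite{KKMS}. For other valuation rings the available theorems either extend $\calO$ as well, or assume that $\Gamma$ is divisible.

We show that what forces the extension is discreteness, and that divisibility matters only in the presence of monodromy. For instance, if $X$ has no monodromy, then no extension is needed over the integers of a perfectoid field, or over a ring with value group $\bfZ+\bfZ\sqrt2$.

\subsection{Background}

\subsubsection{Polystable subdivisions}
Set $R=\Gamma_{\ge0}$. A sharp $R$-monoid is {\em polystable with $l$ factors} if it has the form
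\begin{equation}\label{polyeq}
R[x_1,\dots,x_n,\ x_{ij}]\big/\big(x_{i0}+\dots+x_{in_i}=\gamma_i,\ 1\le i\le l\big),\qquad \gamma_i>0.
\end{equation}
A log scheme $X$ over $\calO$ is {\em monoidally polystable} if each stalk of $\oM_X$ has this form over the corresponding stalk of the base. It is {\em polystable} if it is also log smooth. The main theorem of Adiprasito, Liu, Pak and Temkin \cite[Theorem~5.2.16]{ALPT} states that if $\Gamma$ is a divisible subgroup of $\bfR$, then every log variety with a vertical log structure has a monoidally polystable monoidal subdivision.

\subsubsection{Later work}
Adiprasito, Liu and Temkin \cite[Theorem~2.7]{ALT} proved the combinatorial conjecture of Abramovich and Karu \cite{AK}: a map of cone complexes becomes semistable after a projective alteration of the base and a projective subdivision of the source. Pulled back to a valuation ring, this removes the assumptions on height and verticality, but it requires an extension of $\calO$ unless $\Gamma$ is divisible. In residue characteristic zero, log smooth models to which it applies are constructed in \cite{ATW}.

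Liu \cite{Liu} proved that all sufficiently large dilations of a lattice polytope, or of a complex of such, have unimodular triangulations. This answers our question for vertical log structures with a global fan when $\Gamma$ is a non-cyclic subgroup of $\bfQ$. We know of no such statement for non-divisible groups of larger rational rank.

\subsubsection{Three obstructions}\label{obstrsec}
A log variety $X$ defines a complex of polyhedra whose vertices have coordinates in $\Gamma\otimes\bfQ$; precise definitions are in \S\ref{logvarsec}. The first obstruction to polystability is a vertex whose coordinates are not in $\Gamma$. If there is none, we say that $X$ {\em has rational vertices}. This is the polyhedral form of the condition that $X$ is saturated over $\calO$, and for log smooth $X$ it means that the fibers are reduced, see \cite{AK,Tsuji}. It is automatic if $\Gamma$ is divisible.

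The second obstruction is discreteness. For $\gamma>0$ let $\Gamma_\gamma^+$ be the smallest convex subgroup containing $\gamma$, and let $\Gamma_\gamma^-$ be the largest one not containing it. The group $\Gamma_\gamma^+/\Gamma_\gamma^-$ is isomorphic either to a dense subgroup of $\bfR$ or to $\bfZ$. The {\em depth} of $\gamma$ is $\infty$ in the first case, and the class of $\gamma$ in $\bfZ$ in the second. We call $\calO$ {\em nowhere discrete} if all depths are infinite. Equivalently, $\mathfrak p^2=\mathfrak p$ for every prime ideal $\mathfrak p$ of $\calO$.

The third obstruction is monodromy, which may act on the polyhedra by non-trivial automorphisms.

\subsection{Main results}

\subsubsection{The characterization}
Our main result determines the valuation rings over which the theorem of \cite{ALPT} holds. Neither the height nor the horizontal part of the log structure is restricted.

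\begin{theor}\label{mainth}
For a valuation ring $\calO$ the following are equivalent:
\begin{compactenum}[(i)]
\item $\calO$ is nowhere discrete.
\item Every log variety over $\calO$ with rational vertices and without monodromy has a monoidally polystable log blow up.
\item Every vertical log smooth variety over $\calO$ of relative dimension three, with rational vertices and a global chart, has a monoidally polystable monoidal subdivision.
\end{compactenum}
Furthermore, (ii) holds without the assumption on monodromy if and only if the value group of $\calO$ is divisible.
\end{theor}

The positive assertions are the case $\calO'=\calO$ of the following theorem.

\begin{theor}\label{extth}
Let $\calO$ be any valuation ring and let $X$ be a log variety over $\calO$ with rational vertices, whose monodromy divides $h$. Then there is an integer $N$ with the following property. Let $\calO\subseteq\calO'$ be an extension of valuation rings with value groups $\Gamma\subseteq\Gamma'$. Assume that $\Gamma\subseteq h\Gamma'$ and that every positive element of $\Gamma$ has depth at least $N$ in $\Gamma'$. Then $X_{\calO'}$ has a monoidally polystable log blow up $X'$. The number of factors at each point of $X'$ is at most the rational rank of $\Gamma'$. If $X$ is log smooth, then $X'$ is polystable.
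\end{theor}

\begin{rem}
\begin{compactenum}[(i)]
\item Rationality of vertices is necessary by Proposition~\ref{necprop}. So over a nowhere discrete ring, a log variety without monodromy has a monoidally polystable subdivision if and only if its vertices are rational.
\item The blow up does not change the generic fiber when the log structure is vertical; see Remark~\ref{genrem} for more.
\item We do not construct log smooth models, so nothing is claimed about the polystable reduction conjecture \cite[Conjecture~1.2.6]{ALPT}. Also, for an individual $X$ with monodromy, or over a ring with a discrete part, Theorem~\ref{extth} is only a sufficient condition.
\end{compactenum}
\end{rem}

\subsubsection{Bases of higher dimension}
The same argument strengthens the theorem of \cite{ALT} for saturated morphisms without monodromy. After finitely many barycentric blow ups of the base, {\em every} base change with large enough ramification indices admits a semistable modification (Theorem~\ref{globalth}). In particular, the roots can be chosen tame, and in characteristic $p$ a power of Frobenius suffices.

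\subsubsection{The method}
We lower multiplicities of cones by inserting box points, as in \cite{KKMS,HPPS,ALPT,ALT}. The inductive step, Proposition~\ref{stepprop}, is a variant of \cite[Lemma~3.8]{ALT}. The hypothesis of nested supports and the barycentric subdivision of the base between the steps come from that paper. The idea of working with two coprime dilations at once is due to Liu \cite{Liu}.

Two things are new. First, we prove the inductive step by star subdivisions of a product. This avoids canonical triangulations of Cayley polytopes, allows horizontal rays, and makes projectivity automatic. Second, we double every parameter of the base. This lets us replace multiplication by a large integer with a $2\times2$ matrix that has large entries and is invertible over $\bfZ$.

\subsection{Structure of the paper}
Section~\ref{colsec} introduces colored cone complexes and their base changes. Section~\ref{combsec} proves the subdivision theorem. Section~\ref{logsec} transfers it to log schemes and constructs the counterexamples needed for Theorem~\ref{mainth}.

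\section{Colored cone complexes}\label{colsec}

\subsection{Cone complexes}

\subsubsection{Conventions}
A {\em cone} is a sharp rational polyhedral cone $\sigma$ with a lattice $L_\sigma$ in its span. We identify rays with their primitive generators and write $\langle\ \cdot\ \rangle$ for the cone spanned by a set.

A {\em complex} $\Sigma$ is a generalized cone complex as in \cite{ACP}. It is a finite category of cones in which each arrow $\tau\to\sigma$ is a lattice preserving isomorphism onto a face. Every face of every cone is the image of an arrow, and if the image of $\tau\to\sigma$ lies in that of $\tau'\to\sigma$, then the induced map $\tau\to\tau'$ is an arrow. Isomorphic objects are said to be {\em identified}. The {\em monodromy divides $h$} if the orders of all groups $\Aut(\sigma)$ divide $h$. Maps, functions and subdivisions are given cone by cone, compatibly with the arrows. The {\em carrier} of a subset of a cone is the smallest face containing it.

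A subdivision of $\Sigma$ is {\em projective} if it consists of the domains of linearity of a function $\phi\ge0$ which on each cone of $\Sigma$ is a minimum of finitely many integral linear forms. This property is preserved by pullbacks, and by compositions (take $n\phi+\phi'$ with $n$ large).

\subsubsection{Multiplicities}
We call $\Sigma$ {\em simplicial} if its cones are simplicial and no two rays of one cone are identified. In this case let $G_\sigma$ be the quotient of $L_\sigma$ by the subgroup generated by the rays of $\sigma$, and put $\mult\sigma=|G_\sigma|$. Each element of $G_\sigma$ is represented by a unique {\em box point} $\sum_uw_uu\in L_\sigma$, where $u$ runs over the rays and $0\le w_u<1$. For a face $\tau$, the subgroup $G_\tau\subseteq G_\sigma$ consists of the box points lying in $\tau$. A cone is {\em regular} if its multiplicity is one and {\em singular} otherwise. A complex is regular if it is simplicial and all its cones are regular.

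\subsubsection{Star subdivisions}\label{starsec}
Let $v$ be a primitive lattice point of a complex, and assume that each cone contains at most one point identified with $v$. The {\em star subdivision} at $v$ replaces each cone $\sigma\ni v$ by the cones $\langle v,\sigma'\rangle$, where $\sigma'$ runs over the faces not containing $v$, and their faces. It is projective: take a multiple of the function equal to $\max\{\lambda: x-\lambda v\in\sigma\}$ on cones $\sigma\ni v$ and to zero on the others.

Suppose that $\Sigma$ is simplicial and $v=\sum_u\lambda_uu\in\sigma$. Then the subdivision is simplicial, and $\sigma$ is covered by the cones obtained by {\em replacing} a ray $u$ with $\lambda_u>0$ by $v$. Such a replacement multiplies the multiplicity by $\lambda_u$. We call the subdivision {\em mild} if all $\lambda_u\le1$. After a sequence of mild star subdivisions, each cone $C$ is a face of a cone $\widetilde C$ obtained from the carrier $\sigma$ of $C$ by successive replacements. Hence
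\[
\mult C\le\mult\widetilde C\le\mult\sigma .
\]

\subsection{Base change}

\subsubsection{Colors}
A {\em base} $B$ is a union of faces of an orthant $\bfR^J_{\ge0}$, with $J$ finite, which contains all basis vectors $e_j$. Elements of $J$ are called {\em colors}. A complex {\em over} $B$ is a complex $\Sigma$ with an integral map $\deg\colon\Sigma\to B$, linear on cones. Its {\em relative dimension} is the largest dimension of a fiber of $\deg$ on a cone. The cones of degree zero form its {\em horizontal part}.

We say that $\Sigma$ is {\em colored} if each ray either is horizontal or has degree $e_j$ for some $j$, which is then its color. It is {\em semistable} if it is colored and regular. In the language of \cite{AK}, colored means weakly semistable.

A {\em map of bases} $g\colon B'\to B$, where $B'\subseteq\bfR^K_{\ge0}$, is the restriction of a linear map whose {\em rows} $g(e_k)$ lie in $\bfN^J$. The base change $g^*\Sigma$ is the complex over $B'$ cut out in $\Sigma\times B'$ by
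\[
H=\{(x,y):\deg x=g(y)\}.
\]
It has the same horizontal part as $\Sigma$, its relative dimension is no larger, and its monodromy divides $h$ if that of $\Sigma$ does.

\begin{lem}\label{bclem}
Let $\sigma$ be a cone over $B$, each of whose rays is horizontal or maps onto a coordinate ray, and let $g\colon B'\to B$ be a map of bases. Assume that on every face of $\sigma$ on which $\deg$ is injective, any point whose degree is a row of $g$ is a lattice point. Then $g^*\sigma$ is colored. In particular, base changes of colored complexes are colored.
\end{lem}
\begin{proof}
Let $(x,y)$ with $y\ne0$ span a ray of $g^*\sigma$, and let $\rho$ be the carrier of $x$. The map $\deg$ is injective on $\rho$, as otherwise $x$ could be moved in two opposite directions with $y$ fixed. So $\rho$ maps bijectively onto a face of the orthant. This face contains $g(y)$, hence it contains $g(e_k)$ whenever $y_k>0$. Let $x_k\in\rho$ be the point of degree $g(e_k)$. Then $(x,y)=\sum y_k(x_k,e_k)$, so the ray is generated by a single lattice point $(x_k,e_k)$. If $\sigma$ is colored, then $x_k$ is an integral combination of the rays of $\rho$, so the assumption holds.
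\end{proof}

\subsubsection{Adapted subdivisions}
Let $\Sigma$ be colored and simplicial. Then $\Sigma\times B'$ is simplicial and $\mult(\sigma\times\beta)=\mult\sigma$. A subdivision $\Xi$ of $\Sigma\times B'$ is {\em adapted} to $g$ if it is obtained by a sequence of mild star subdivisions at lattice points $(p,e_k)$ with $\deg p\le g(e_k)$ coordinatewise. We call the rays $u=(u,0)$ of $\Xi$ {\em old}, and all other rays, including $o_k=(0,e_k)$, {\em new}. Put
\[
\ell_j(x,y)=(\deg x-g(y))_j .
\]
This function is $1$ on old rays of color $j$, zero on the other old rays, and non-positive on new rays.

\begin{lem}\label{cutlem}
For any adapted $\Xi$ there is a projective subdivision $\Sigma'$ of $g^*\Sigma$ which is colored and simplicial and has the same horizontal part as $\Sigma$, such that each cone of $\Sigma'$ lies in a cone of $\Xi$ and has multiplicity at most that of its carrier in $\Xi$.
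\end{lem}
\begin{proof}
Fix $j$, and suppose that there are two-dimensional cones $\langle u,q\rangle$ with $\ell_j(u)>0>\ell_j(q)$. Here $u$ is old of color $j$ and $q$ is new. Choose such a cone with $\ell_j(q)$ minimal and make the star subdivision at $q+u$. The result is again adapted. The cone $\langle u,q\rangle$ disappears, and every two-dimensional cone which appears has the ray $q+u$, where $\ell_j(q)<\ell_j(q+u)\le0$. So after finitely many steps $\ell_j$ does not change sign on any cone.

This property survives further subdivisions, so we can achieve it for all $j$. Then $H$ meets each cone in a face, and hence is a subcomplex $\Sigma'$. Its rays are old horizontal rays and points $(p,e_k)$, so it is colored. No center of subdivision has $y=0$, so the horizontal part is unchanged. The remaining claims follow from \S\ref{starsec}.
\end{proof}

Taking $\Xi=\Sigma\times B'$ gives the following.

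\begin{cor}\label{sscor}
Any base change of a semistable complex has a projective semistable subdivision with the same horizontal part.
\end{cor}

\section{Semistable subdivisions of colored complexes}\label{combsec}

\subsection{The subdivision theorem}

\subsubsection{Two operations on bases}
The barycentric subdivision $B_1$ of a base $B$ is again a base. Its colors are the non-empty sets $I\subseteq J$ spanning a cone of $B$, its cones correspond to chains of such sets, and the map $B_1\to B$ sends $e_I$ to $\sum_{j\in I}e_j$. Let $B_m$ denote the $m$-th barycentric subdivision.

The {\em double} of $B$ is the base $D(B)=\bigcup_\beta\beta\times\beta\subseteq\bfR^J\times\bfR^J$, where $\beta$ runs over the cones of $B$. For positive integers $a,b$ define
\[
\delta_{a,b}\colon D(B)\to B,\qquad (y,z)\mapsto ay+bz .
\]

\begin{theor}\label{combth}
Let $\Sigma$ be a colored complex over $B$ whose monodromy divides $h$. Then there exist $m\ge0$ and positive integers $a,b$ with $\gcd(a,b)=h$ such that the base change of $\Sigma$ along
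\[
D(B_m)\xrightarrow{\ \delta_{a,b}\ }B_m\longrightarrow B
\]
has a projective semistable subdivision. Regular horizontal cones with no two rays identified are not subdivided.
\end{theor}

Throughout the proof, $d\ge1$ is an upper bound for the relative dimension of $\Sigma$.

\subsection{Preparation: refining to a simplicial complex}

\begin{lem}\label{preplem}
The base change of $\Sigma$ along $\delta_{h(d+1),h(d+2)}\colon D(B)\to B$ has a projective subdivision which is colored and simplicial and has regular horizontal part. Regular horizontal cones with no two rays identified are not subdivided.
\end{lem}
\begin{proof}
The base change is colored by Lemma~\ref{bclem}. We mark some of its cones $F$, and give each a type and an $\Aut(F)$-invariant lattice point $v_F$ in its relative interior. The choice is made once for each class of identified cones.

First, mark every $F$ which maps onto a coordinate ray $\langle e_k\rangle$ of $D(B)$, with type $(k,\dim F)$. The row of $k$ is $hne_j$ for some $j$ and some $n\in\{d+1,d+2\}$, and $F$ projects bijectively onto a cone $\sigma$ of $\Sigma$ lying over $\langle e_j\rangle$. We have $\dim\sigma\le d+1$. Adding up $\dim\sigma$ independent rays of $\sigma$, and then adding rays of color $j$, we get a lattice point of degree $ne_j$ in the relative interior of $\sigma$. Sum its images under $\Aut(\sigma)$ and multiply by $h/|\Aut(\sigma)|$. This gives an invariant point $p$ of degree $hne_j$, and we put $v_F=(p,e_k)$.

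Second, mark every horizontal $F$ which is not simplicial or has two identified rays, with type $(\infty,\dim F)$. Let $v_F$ be the primitive point proportional to the sum of its rays.

Order the colors, with $\infty$ last. Order the types by color, and within a color by decreasing dimension. For each type in turn, make the star subdivision at all points of that type. By induction, just before a type is treated, each cone is the direct sum of rays $v_F$ of distinct earlier types and of an original cone with no marked face of an earlier type. The latter has at most one marked face of the current type. So each cone contains at most one of the current centers, and the step is well defined.

In the end each cone is the direct sum of rays of distinct types and of an unmarked horizontal cone. Hence the complex is colored and simplicial. Finally, resolve the horizontal part in the usual way, by star subdivisions at primitive box points of its cones of largest multiplicity. This does not affect regular horizontal cones.
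\end{proof}

\subsection{Lowering the multiplicity}
A map of bases $g\colon B'\to B$ is {\em nested} if for each cone $\beta$ of $B'$ the supports of the rows $g(e_k)$, $e_k\in\beta$, are totally ordered by inclusion.

\begin{prop}\label{stepprop}
Let $\Sigma$ be a colored simplicial complex over $B$ of relative dimension at most $d$, with regular horizontal part and with largest multiplicity $\mu>1$. Let $g\colon B'\to B$ be a nested map all of whose non-zero entries are at least $2d$. Then $g^*\Sigma$ has a projective subdivision which is colored and simplicial, has the same horizontal part, and has all multiplicities less than $\mu$.
\end{prop}
\begin{proof}
By Lemma~\ref{cutlem} it suffices to construct an adapted subdivision $\Xi$ of $\Sigma\times B'$ in which every cone whose relative interior meets $H$ has multiplicity less than $\mu$. The idea is to push the cones of multiplicity $\mu$ away from the origin until $H$ touches only their boundary.

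{\em Step 1: the construction.} Let $\tau$ be a minimal singular cone of $\Sigma$, and let $\col(\tau)$ be the set of colors of its rays. This set is non-empty, since the horizontal part is regular. Choose a non-zero box point $w=\sum_uw_uu$ of $\tau$. By minimality, $0<w_u<1$ for every ray $u$ of $\tau$. Each color occurs at most $d+1$ times in $\tau$, so the coordinates of $\deg w$ are integers not exceeding $d$.

Call a pair $(\tau,k)$ {\em active} if $\col(\tau)$ lies in the support of $g(e_k)$. For an active pair we have $2\deg w\le g(e_k)$. So there is a sequence $u_1,\dots,u_n$ of colored rays of $\tau$, possibly empty or with repetitions, such that $\deg(2w+u_1+\dots+u_n)$ agrees with $g(e_k)$ in all colors of $\col(\tau)$. Define lattice points
\begin{align}
q_0&=o_k+w=o_k+\textstyle\sum_uw_uu,\label{q0}\\
q_i&=q_{i-1}+u_i,\label{qi}\\
r_i&=q_{i-1}+w=(1-w_{u_i})q_{i-1}+w_{u_i}q_i+\textstyle\sum_{u\ne u_i}w_uu,\label{ri}\\
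q_*&=q_n+w=q_n+\textstyle\sum_uw_uu,\label{qs}
\end{align}
where $1\le i\le n$. All of them have the form $(p,e_k)$ with $\deg p\le g(e_k)$, and
\begin{equation}\label{apexeq}
\ell_j(q_*)=0\quad\text{for all }j\in\col(\tau).
\end{equation}

Starting from a complex which has the cone $\langle o_k,\tau\rangle$, make the star subdivisions at
\[
q_0,\ q_1,\ r_1,\ q_2,\ r_2,\ \dots,\ q_n,\ r_n,\ q_*
\]
in this order. The first one produces the cone $\langle q_0,\tau\rangle$. If $\langle q_{i-1},\tau\rangle$ is a cone, then the subdivision at $q_i$ splits it into $\langle q_i,\tau\rangle$ and the cone spanned by $q_{i-1}$, $q_i$ and the rays $u\neq u_i$ of $\tau$. The point $r_i$ lies in the relative interior of the latter, so $\langle q_i,\tau\rangle$ survives. Thus the right hand sides of \eqref{q0}--\eqref{qs} express each center through the rays of its current carrier, and all these subdivisions are mild.

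Now order the minimal singular cones, and run through the active pairs in an order which refines this one. All centers for $(\tau,k)$ lie in the relative interior of $\langle o_k,\tau\rangle$. By minimality, this cone is not a face of the corresponding cone of another pair. So each $\langle o_k,\tau\rangle$ is still intact when its turn comes, and we obtain an adapted subdivision $\Xi$.

{\em Step 2: the cones of multiplicity $\mu$.} Let $C$ be a cone of $\Xi$ whose relative interior meets $H$. Let $\sigma\times\beta$ be its carrier and let $\widetilde C\supseteq C$ be as in \S\ref{starsec}. We may assume that $\mult\widetilde C=\mu$. Then $\mult\sigma=\mu$, and every replacement leading from $\sigma\times\beta$ to $\widetilde C$ has coefficient $1$.

Follow these replacements through the subdivisions of one pair $(\tau,k)$. Nothing happens unless the current cone has the face $\langle o_k,\tau\rangle$. If it does, then by \eqref{q0} the ray replaced by $q_0$ is $o_k$. Next, $q_i$ replaces either $q_{i-1}$ or $u_i$. In the second case the resulting cone contains $r_i$, and the following replacement lowers the multiplicity, because all coefficients in \eqref{ri} are less than $1$. So $q_i$ replaces $q_{i-1}$, and the resulting cone does not contain $r_i$. Finally, by \eqref{qs}, the ray replaced by $q_*$ is $q_n$. The net effect is that $o_k$ is replaced by $q_*$.

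It follows that $\widetilde C$ is spanned by $\sigma$ and by exactly one new ray $s_k=(p_k,e_k)$ for each $e_k\in\beta$. Moreover, let $\tau$ be the first minimal singular cone which is a face of $\sigma$. Then $s_k$ is the point $q_*$ of the pair $(\tau,k)$ whenever this pair is active.

{\em Step 3: intersecting with $H$.} Consider the $e_k\in\beta$ for which $(\tau,k)$ is not active. The supports of their rows form a chain, so some color $j\in\col(\tau)$ lies in none of them. For these $k$ we have $0\le(\deg p_k)_j\le g(e_k)_j=0$, and hence $\ell_j(s_k)=0$. For the remaining $k$ the same equality holds by \eqref{apexeq}.

So $\ell_j\ge0$ on $\widetilde C$, and $\ell_j>0$ on the old rays of color $j$. Since the relative interior of $C$ meets $H$, the face $\sigma'$ of $\sigma$ spanned by the old rays of $C$ has no ray of color $j$. Therefore it does not contain the box point $w$ of $\tau$, and $\mult\sigma'<\mu$. Finally, in a lattice point of the span of $C$ the coefficient of $s_k$ is its $e_k$-coordinate, which is an integer. Hence $\mult C=\mult\sigma'<\mu$.
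\end{proof}

\subsection{Proof of the subdivision theorem}

\begin{proof}[Proof of Theorem~\ref{combth}]
Let $\Sigma_0$ be the complex over $D(B)$ given by Lemma~\ref{preplem}, and put $(a_0,b_0)=(h(d+1),h(d+2))$. Viewing points of $B_i$ as points of $B_{i-1}$, define
\[
g_i\colon D(B_i)\to D(B_{i-1}),\qquad (y,z)\mapsto\big(2dy+(2d+1)z,\ (2d+1)y+(2d+2)z\big).
\]
The two rows attached to a color $I$ of $B_i$ have support $I\times\{1,2\}$, and their non-zero entries are at least $2d$. Cones of $B_i$ correspond to chains, so $g_i$ is nested.

As long as $\Sigma_{i-1}$ is not regular, let $\Sigma_i$ be the subdivision of $g_i^*\Sigma_{i-1}$ given by Proposition~\ref{stepprop}. The largest multiplicity drops each time, so some $\Sigma_m$ is semistable. It is a projective subdivision of the base change of $\Sigma$ along $\delta_{a_0,b_0}\circ g_1\circ\dots\circ g_m$. This map is $\delta_{a,b}$ followed by $B_m\to B$, where
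\[
(a,b)=(a_0,b_0)\begin{pmatrix}2d&2d+1\\2d+1&2d+2\end{pmatrix}^m .
\]
The matrix has determinant $-1$, so $\gcd(a,b)=\gcd(a_0,b_0)=h$.
\end{proof}

\begin{cor}\label{largecor}
Let $\Sigma$ be a colored complex over $B$ without monodromy. There exist $m$ and $N$ such that for every map of bases $g\colon B'\to B_m$ whose non-zero entries are at least $N$, the base change of $\Sigma$ to $B'$ has a projective semistable subdivision.
\end{cor}
\begin{proof}
Apply Theorem~\ref{combth} with $h=1$ and put $N=ab$. Every entry of $g$ lies in $a\bfN+b\bfN$, so $g$ factors through $\delta_{a,b}\colon D(B_m)\to B_m$. Now use Corollary~\ref{sscor}.
\end{proof}

When $B$ is a ray and $\Sigma$ is the cone over a lattice polytope, this is the theorem of \cite{Liu}, including the projectivity which is asserted there without proof.

\section{Applications to log schemes}\label{logsec}

\subsection{Log varieties and their complexes}\label{logvarsec}

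\subsubsection{Notation}
Give $S=\Spec(\calO)$ the log structure $\calO\setminus\{0\}$. For $s\in S$ the monoid $R_s=\oM_{S,s}$ is the non-negative part of a quotient $\Gamma_s$ of $\Gamma$ by a convex subgroup. Log structures are \'etale and points are geometric. We will use the following standard lemma.

\begin{lem}\label{vallem}
\begin{compactenum}[(i)]
\item Let $R_0$ be the dual monoid of a cone. Given a projective subdivision of this cone, any homomorphism $R_0\to R$ factors through the dual monoid of a maximal cone of the subdivision.
\item $R$ is the filtered union of its finitely generated free submonoids.
\end{compactenum}
\end{lem}
\begin{proof}
The subdivision is the saturated blow up of an ideal of $R_0$. Take the chart of a generator whose image in $R$ is least. For (ii), saturate a finitely generated submonoid of $R$ in its own group, and apply (i) to a regular projective subdivision of its dual cone.
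\end{proof}

\subsubsection{Log varieties}
By a {\em log variety} over $\calO$ we mean a log scheme $X$ over $S$ obtained by saturated base change from a morphism $X_0\to S_0$ of fs log schemes of finite type over $\bfZ$, where $S_0$ has a chart by a sharp toric monoid $R_0$. By approximation this covers the saturations of the log varieties of \cite{ALPT}; see \cite[Theorem~5.2.11]{ALPT} and \cite[Theorem~D]{AHLS}.

The cones dual to the stalks of $\oM_{X_0}$ and their faces, glued along specialization maps, form a complex which maps to the dual cone of $R_0$; see \cite{ACP,Ulirsch}. Factor $R_0\to R$ through a homomorphism $t\colon\bfN^J\to R$, and let $\Sigma$ be the base change of this complex to $\bfR^J_{\ge0}$.

Let $x\in X$ lie over $s\in S$ and $x_0\in X_0$. Then $\oM_{X,x}$ is the sharpening of a localization of $(\oM_{X_0,x_0}\oplus_{R_0}R)^\sat$. So $x$ determines a cone $\sigma_x$ of $\Sigma$ whose dual monoid $P_x$ has a local homomorphism to $\oM_{X,x}$, and
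\begin{equation}\label{stalkeq}
\oM_{X,x}=(P_x\oplus_{\bfN^J}R_s)^\sat/\text{torsion}.
\end{equation}
No further localization occurs here. Indeed, an element which maps to zero has a multiple $p+r$ with $p\in P_x$ and $r\in R_s$, and both terms vanish by locality. The cones of the points near $x$ are faces of $\sigma_x$.

We discard the cones of $\Sigma$ which are not faces of any $\sigma_x$, and call the result {\em a complex of $X$}. Factoring $t$ through another free monoid replaces $\Sigma$ by a subcomplex of a base change. We say that {\em the monodromy of $X$ divides $h$} if this holds for some complex of $X$, and that $X$ has {\em no monodromy} if one can take $h=1$. The latter holds, for example, if $X_0$ has a global chart or a global fan.

\subsubsection{Log blow ups}\label{blowsec}
Let $\Sigma'$ be a projective subdivision of $\Sigma$, given by a function $\phi$. The elements of $P_x$ which are at least $\phi$ on $\sigma_x$ generate an ideal of $\oM_{X,x}$. These ideals form a coherent ideal of $\oM_X$, because a form which is at least $\phi$ on a face extends to such a form on the whole cone. Let $X'\to X$ be its saturated log blow up, see \cite{Kato,Niziol}. It is log \'etale, and \eqref{stalkeq} holds for $X'$ with cones of $\Sigma'$.

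Suppose that $\Sigma'$ is semistable, and let $x'\in X'$ lie over $s$. Then $P_{x'}$ is free on generators $x_u$ indexed by the rays of its cone, and $e_j\in\bfN^J$ maps to the sum of the generators of color $j$. By locality, the colors which occur are those with $t(e_j)\ne0$ in $R_s$. So the pushout in \eqref{stalkeq} is already of the form \eqref{polyeq}, with at most $|J|$ factors. Thus $X'$ is monoidally polystable. Its monoids are finitely generated over $R$, so $X'\to X$ is a projective monoidal subdivision in the sense of \cite[\S5.1]{ALPT}.

\subsubsection{Cells and vertices}
The {\em cell} of a point $x\in X$ over $s$ is the polyhedron
\[
\Pi_x=\Hom_{R_s}\big(\oM_{X,x},(\Gamma_s\otimes\bfQ)_{\ge0}\big).
\]
A point $v\in\Pi_x$ is {\em rational} if it takes values in $R_s$. It is a {\em vertex} if $v^{-1}(0)$ and $\Gamma_s$ span $\oM_{X,x}^\gp\otimes\bfQ$. We say that $X$ {\em has rational vertices} if all vertices of all cells are rational. The cell of the monoid \eqref{polyeq} is the product of an orthant and of the simplices $\{x_{ij}\ge0,\ \sum_jx_{ij}=\gamma_i\}$, so its vertices are rational.

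\begin{lem}\label{centerlem}
Let $X'\to X$ be a monoidal subdivision, $x\in X$, and $z\colon\oM_{X,x}\to W$ a local homomorphism to a sharp valuative monoid. Then $z$ factors through a local homomorphism $\oM_{X',x'}\to W$ for some $x'$ over $x$. The $\oM_{X,x}$-monoid $\oM_{X',x'}$ is determined by $z$, and $\oM_{X,x}^\gp\to\oM_{X',x'}^\gp$ is surjective.
\end{lem}
\begin{proof}
Near $x$, the morphism is pulled back from a subdivision of the fan of $\oM_{X,x}$. By the definition of a subdivision \cite[\S2.2]{ALPT}, it is birational and $z$ lifts to it uniquely. It remains to see that each point of the subdivided fan over the closed point comes from a point of $X'$ over $x$. On charts such a point is a local birational extension $P\subseteq P'$, and the corresponding stratum of the fiber is $\Spec(k(x)\otimes_{\bfZ[P^\times]}\bfZ[P'^\times])$. This scheme is non-empty.
\end{proof}

\begin{prop}\label{necprop}
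If $X$ has a monoidally polystable monoidal subdivision $X'$, then $X$ has rational vertices.
\end{prop}
\begin{proof}
Let $v$ be a vertex of $\Pi_x$. Choose a total order on the kernel of $v$ in $\oM_{X,x}^\gp$ for which the sharp monoid $v^{-1}(0)$ is non-negative. Together with $v$ it defines a total order on $\oM^\gp_{X,x}$; let $W$ be its non-negative part. By Lemma~\ref{centerlem} we have $\oM_{X,x}\subseteq\oM_{X',x'}\subseteq W$ for some $x'$. Then $v$ is a vertex of $\Pi_{x'}$, so it is rational.
\end{proof}

\begin{lem}\label{desclem}
If $X$ has rational vertices, then any complex $\Sigma$ of $X$ becomes colored after factoring $t$ through a suitable free monoid.
\end{lem}
\begin{proof}
Choose a regular projective subdivision of the orthant such that the image of each cone of $\Sigma$ is a union of its cones, and factor $t$ by Lemma~\ref{vallem}(i). After this base change the image of each cone is a convex union of faces of the new orthant, and hence a face. In particular, each ray is horizontal or maps onto a coordinate ray.

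Being colored passes to faces and to base changes, and $X$ is quasi-compact. So by Lemma~\ref{vallem}(ii) it suffices to treat one cone $\sigma=\sigma_x$. Let $s$ be the image of $x$ and put $J_s=\{j:t(e_j)\ne0\text{ in }\Gamma_s\}$. Then $\deg\sigma=\bfR_{\ge0}^{J_s}$. Call a face of $\sigma$ a {\em section} if it maps bijectively onto $\deg\sigma$.

Every face $\rho$ on which $\deg$ is injective lies in a section. Indeed, modulo the span of $\rho$, the cone $\sigma$ is generated by the faces having $\rho$ as a facet. If $\deg\rho\ne\deg\sigma$, then one of them has an image of larger dimension than $\deg\rho$. So $\deg$ is injective on it, and we continue by induction.

Let $\rho$ be a section. Its dual lattice $L_\rho^*$ contains $\bfZ^{J_s}$ with finite index, so $t$ extends uniquely to $v\colon L_\rho^*\to\Gamma_s\otimes\bfQ$. By \eqref{stalkeq}, $v$ defines a point of $\Pi_x$. It vanishes on the elements of $P_x$ which annihilate $\rho$, so it is a vertex. Hence $v(L_\rho^*)\subseteq\Gamma_s$.

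As $\bfN^K$ runs over the free submonoids of $R$ containing the image of $t$, the group $\Gamma_s$ is the filtered colimit of the groups $\bfZ^{K_s}$, with $K_s$ defined like $J_s$. So for $\bfN^K$ large enough, the map $\bfZ^{J_s}\to\bfZ^{K_s}$ extends to $L_\rho^*$ for every section $\rho$. Let $g\colon\bfR_{\ge0}^{K_s}\to\bfR_{\ge0}^{J_s}$ be the dual map. We have shown that each section has a lattice point over each row of $g$. By Lemma~\ref{bclem} the cone $g^*\sigma$ is colored, and the new cone of $x$ is a face of it.
\end{proof}

\subsection{Existence of polystable blow ups}

\begin{lem}\label{arithlem}
Let $a,b$ be positive integers with $\gcd(a,b)=h$. If $\gamma\in h\Gamma$ is positive and has depth greater than $ab$, then $\gamma\in aR+bR$.
\end{lem}
\begin{proof}
Write $\gamma=h\gamma_0$ and $h=ax+by$ with $x,y\in\bfZ$. For $\varepsilon\in\Gamma_\gamma^+$ the elements
\[
\alpha=x\gamma_0+\tfrac bh\varepsilon,\qquad \alpha'=y\gamma_0-\tfrac ah\varepsilon
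\]
satisfy $a\alpha+b\alpha'=\gamma$. Let $\lambda\colon\Gamma_\gamma^+\to\bfR$ be an order preserving homomorphism with kernel $\Gamma_\gamma^-$, whose image is dense or equal to $\bfZ$. Both $\alpha$ and $\alpha'$ are positive if $-x\lambda(\gamma)/b<\lambda(\varepsilon)<y\lambda(\gamma)/a$. This interval has length $h\lambda(\gamma)/ab$. The length is positive, and it exceeds $1$ when the image is $\bfZ$. So a suitable $\varepsilon$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extth}]
By Lemma~\ref{desclem}, $X$ has a colored complex $\Sigma$ over $B=\bfR^J_{\ge0}$ whose monodromy divides $h$. Take $m,a,b$ from Theorem~\ref{combth} and put $N=ab+1$.

By Lemma~\ref{vallem}(i), $t$ factors through the dual monoid $\bfN^K$ of a cone $\beta$ of $B_m$. Let $t_k\in R$ be the images of its generators. By Lemma~\ref{arithlem}, applied in $\Gamma'$, we can write $t_k=a\alpha_k+b\alpha'_k$ with $\alpha_k,\alpha'_k\in R'=\Gamma'_{\ge0}$. This means that $\bfN^J\to R'$ factors through the dual monoid of the cone $\beta\times\beta$ of $D(B_m)$. Over this cone the base change of $\Sigma$ has a projective semistable subdivision.

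Choose a free submonoid $\bfN^r\subseteq R'$ containing all $\alpha_k$ and $\alpha'_k$. Then $r$ is at most the rational rank of $\Gamma'$. By Corollary~\ref{sscor}, the base change of $\Sigma$ to $\bfR^r_{\ge0}$ has a projective semistable subdivision too. This base change contains a complex of $X_{\calO'}$ as a subcomplex, so \S\ref{blowsec} provides the required blow up. It is log \'etale, and hence preserves log smoothness.
\end{proof}

\begin{rem}\label{genrem}
For a point $x$ of the generic fiber, $\sigma_x$ is horizontal and $P_x=\oM_{X,x}$. By the last claim of Theorem~\ref{combth}, the blow up is trivial at $x$ if $\sigma_x$ is regular and has no two rays identified. This covers the whole generic fiber when $X$ is vertical. When $X_0$ has a global fan, it covers all points of the generic fiber where $\oM_X$ is free.
\end{rem}

\subsubsection{Bases of higher dimension}
By an {\em snc pair} we mean a regular noetherian scheme $Y$ with the log structure of a simple normal crossings divisor. It defines a base $B$, whose colors are the components of the divisor and whose cones are the sets of components with a common point. Let $Y_m\to Y$ be the log blow up corresponding to $B_m\to B$. It is obtained by blowing up all strata in order of increasing dimension, and repeating this $m$ times.

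\begin{theor}\label{globalth}
Let $Y$ be an snc pair and $f\colon X\to Y$ a saturated morphism of finite type of fs log schemes. Assume that the complex of $X$ has no monodromy. Then there exist $m$ and $N$ with the following property. Let $Y'\to Y_m$ be a morphism of snc pairs such that all non-zero multiplicities in the pullbacks of the boundary components of $Y_m$ are at least $N$. Then $X\times_YY'$ has a log blow up $X'$ whose complex is semistable over the base of $Y'$. In particular, if $f$ is log smooth, then $X'\to Y'$ is semistable.
\end{theor}
\begin{proof}
Since $f$ is saturated, the complex of $X$ is colored over $B$; see \cite[\S\S4--5]{AK} and \cite{Tsuji}. The multiplicities in question are the entries of the map of bases $B'\to B_m$ induced by $Y'\to Y_m$. Apply Corollary~\ref{largecor} and blow up as in \S\ref{blowsec}.
\end{proof}

The same proof applies when $Y'$ is a root stack of $Y_m$, with arbitrary orders at least $N$ along the boundary components.

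\subsection{Counterexamples}

\subsubsection{A family of simplices}\label{examsec}
Let $p$ be any prime number, $n\ge4$ a multiple of $p$, and $\pi\in\calO$ a non-zero element of value $\gamma>0$. Consider the cone $\bfR^n_{\ge0}$ with the lattice
\[
L=\bfZ^n+\bfZ\cdot\tfrac1p(1,\dots,1),
\]
and let $\deg$ be the sum of the coordinates. Its dual monoid is $P=\{c\in\bfN^n: p\mid\sum c_i\}$. Let $Y$ be the log scheme defined in $\Spec(\calO[P])$ by setting the monomial $(1,\dots,1)$ equal to $\pi$. It is vertical and log smooth of relative dimension $n-1$, and it has a global chart.

Let $y$ be the point of the closed fiber where all non-constant monomials vanish. Its cell is the simplex $\Pi$ with vertices $\gamma e_1,\dots,\gamma e_n$, and the rational points of $\Pi$ are those in $L\otimes\Gamma$. All other cells are faces of the analogous simplices over the groups $\Gamma_s$, so $Y$ has rational vertices. Put $L_0=L\cap\ker(\deg)$. The vectors $e_i-e_j$ are primitive in $L_0$ and generate a sublattice of index $p$.

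The barycenter $z=\frac\gamma n(1,\dots,1)$ of $\Pi$ is a local homomorphism on $\oM_{Y,y}$. Given a monoidally polystable monoidal subdivision of $Y$, Lemma~\ref{centerlem} attaches to $z$ a polystable cell $\Pi'$ with $z\in\Pi'\subseteq\Pi$. As $\Pi$ is bounded, $\Pi'$ has no orthant factor. By the surjectivity in that lemma, its lattice of directions is saturated in $L_0$. Thus
\begin{equation}\label{celleq}
\Pi'=v+\gamma_1\Delta_1+\dots+\gamma_l\Delta_l ,
\end{equation}
where $v\in L\otimes\Gamma$, the $\gamma_i\in\Gamma$ are positive, and the $\Delta_i$ are lattice simplices of positive dimension with a vertex at $0$, whose non-zero vertices together form part of a basis of $L_0$.

The first example is the classical Reeve tetrahedron.

\begin{prop}\label{discprop}
Let $p=2$, $n=4$, and let $\gamma$ have depth one. Then $Y$ has no monoidally polystable monoidal subdivision.
\end{prop}
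\begin{proof}
Suppose it has one, and let $\Pi'$ be as in \eqref{celleq}. Let $\lambda\colon\Gamma_\gamma^+\to\bfZ$ be the order preserving homomorphism with $\lambda(\gamma)=1$. Since $\Pi'\subseteq\Pi$, we have $v\in L\otimes\Gamma_\gamma^+$ and $\gamma_i\in\Gamma_\gamma^+$. The polytope $\lambda(v)+\sum\lambda(\gamma_i)\Delta_i$ has vertices in $L$, lies in the tetrahedron with vertices $e_1,\dots,e_4$, and contains its barycenter.

The tetrahedron contains no points of $L$ except its vertices, so the two polytopes are equal. A simplex is not a non-trivial product, so the tetrahedron is a translate of a multiple of one $\Delta_i$. But then its primitive edge vectors $e_i-e_j$ generate $L_0$, a contradiction.
\end{proof}

\subsubsection{Twisting by monodromy}
The symmetric group $G=\mathfrak S_n$ acts on $Y$ by permuting the coordinates. It acts freely on the complement $T$ of the diagonals in $\bfA^n_\calO$. Put $X=(Y\times_ST)/G$, with the descended log structure. The construction is defined over $\bfZ[\bfN]$, so $X$ is a log variety. It is vertical and log smooth and has rational vertices.

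\begin{prop}\label{monprop}
Let $\gamma\notin p\Gamma$ and $n=p^3$. Then $X$ has no monoidally polystable monoidal subdivision.
\end{prop}
\begin{proof}
Let $\xi\in X$ be the image of the generic point of the closed fiber of $y\times T$. Its Galois group acts on $\oM_{X,\xi}=\oM_{Y,y}$ through the whole of $G$, and it fixes $z$. Suppose that a subdivision exists. As in \S\ref{examsec} we get a cell $\Pi'\ni z$ of the form \eqref{celleq}. It is $G$-invariant by the uniqueness in Lemma~\ref{centerlem}.

The value of $z$ on $(p,0,\dots,0)\in P$ is $\gamma/p^2\notin\Gamma$. So $z$ is not rational, and $l\ge1$. The group $G$ permutes the spans of the $\Delta_i$, of which there are at most $n-1$. Since $n\ge8$, the alternating group has no proper subgroup of index less than $n$, so it preserves each span. It also acts irreducibly on $L_0\otimes\bfQ$. Hence $l=1$ and $\Pi'$ is a simplex of dimension $n-1$.

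The action of $G$ on this simplex is faithful, so it realizes all permutations of the $n$ vertices. The transposition $(ij)$ acts on $L_0\otimes\bfQ$ as a reflection, so it interchanges two vertices and fixes the others. Therefore $e_i-e_j$ is parallel to an edge, and all edges arise in this way. Once again the vectors $e_i-e_j$ would generate $L_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainth}]
Theorem~\ref{extth} with $\calO'=\calO$ and $h=1$ shows that (i) implies (ii), and (iii) is a special case of (ii). If $\calO$ is not nowhere discrete, then $\Gamma$ has an element of depth one, and Proposition~\ref{discprop} shows that (iii) fails.

If $\Gamma$ is divisible, then all depths are infinite and $\Gamma=h\Gamma$ for every $h$. So Theorem~\ref{extth} applies with $\calO'=\calO$ to every log variety. If $\Gamma$ is not divisible, there are a prime $p$ and a positive $\gamma\notin p\Gamma$, and Proposition~\ref{monprop} gives a counterexample.
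\end{proof}

\end{document}
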